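\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\providecommand{\R}{\mathbb{R}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}{Definition}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}

\begin{document}

\title{On the efficiency of a rigid propeller in a Stokes fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We consider a rigid body which is turned about an axis in a Stokes fluid filling $\R^3$, and we ask what fraction of the power supplied it can convert into useful work along this axis.
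We prove that under the no-slip condition this fraction, Purcell's efficiency, is smaller than $0.261$ for every body and every axis.
To this end we show that the $6\times 6$ resistance matrix of a body lies between its electrostatic counterpart and twelve times this counterpart, whatever the geometry.
The same estimate implies that the intrinsic viscosity of a particle and its intrinsic conductivity are comparable, with absolute constants.
The proof uses divergence free test fields built as Wronskians of harmonic functions, and controls them by the Alt--Caffarelli--Friedman formula.
Finally we show that the obstruction is due to the no-slip condition: under Navier's condition, with any friction coefficient, the efficiency can be arbitrarily close to $1$.
\end{abstract}

\section{Introduction}

A corkscrew which is turned in a very viscous fluid moves along its axis. Many bacteria swim in this way, and so do many artificial micro-swimmers; see \cite{Purcell77,LP}.
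Purcell observed in \cite{Purcell77,Purcell97} that the performance of such a propeller is governed by three entries $A$, $B$, $D$ of its resistance matrix, and that its best efficiency is a function of $B^2/AD$, so that it depends on the shape only.

\medskip

The efficiencies which have been measured or computed for rigid propellers are very low.
For slender helices, resistive force theory gives at best about $3\%$; we refer to \cite{Purcell97,LP,RA} for helices and to \cite{KWS,MIP} for numerical shape optimization.
On the other hand the restrictions which are known for a general body are the positivity of the dissipation, which gives $B^2<AD$, and those which come from symmetries \cite{HB,Moreau}.
They leave room for efficiencies arbitrarily close to $100\%$.

This raises the following question, which we call Purcell's problem: is a rigid propeller necessarily inefficient, or can a sufficiently intricate shape, with blades, ducts or many scales, be almost perfect?
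To our knowledge no bound smaller than $1$ and valid for all shapes has been established.

\medskip

In this paper we answer this question. With the no-slip condition there is a universal bound, smaller than $0.261$. With Navier's slip condition there is none.
We do not determine the optimal constant in the first case.

\medskip

We shall compare the Stokes problem with the electrostatic problem for a conductor of the same shape.
This analogy has a long history. Hubbard and Douglas \cite{HD} proposed to approximate the translational friction by means of the capacity, and Douglas and Garboczi \cite{DG} proposed to approximate the intrinsic viscosity by means of the polarizability.
The rigorous results for general shapes go in one direction: electrostatic quantities bound the resistance from below, see Weinberger \cite{Weinberger}, Nir, Weinberger and Acrivos \cite{NWA}, Bresch \cite{Bresch}, and B{\l}awzdziewicz, Wajnryb, Given and Hubbard \cite{BWGH}.
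The general upper bounds rest on the minimum dissipation principle \cite{HP} and are obtained by enclosing the body in a simpler one, which loses all control for a thin or ramified body.

What is needed here is an upper bound in terms of the conductor of the \emph{same} shape.
The difficulty is incompressibility. Correcting the divergence of a harmonic field costs a constant which depends on the domain, and which blows up when the body has narrow passages.
We avoid this correction by writing down test fields which are exactly divergence free. Their vorticity is quadratic in the gradients of harmonic functions, and one of the two factors turns out to be bounded by $1$ at every point.

\medskip

Our plan is the following.
\begin{itemize}
\item Section \ref{sec:system} describes the model and defines the efficiency.
\item Section \ref{sec:electro} is devoted to the electrostatic problem, to a pointwise gradient bound and to the construction of the test fields.
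\item Section \ref{sec:main} contains the main result and some comments.
\item Section \ref{sec:proof} contains its proof.
\end{itemize}

\section{A rigid propeller in a Stokes fluid}
\label{sec:system}

\subsection{The equations}

By a \emph{body} we mean a compact set $\cS\subset\R^3$ which is the closure of a nonempty open set with smooth boundary, and whose complement $\cF:=\R^3\setminus\cS$ is connected.
The set $\cS$ itself need not be connected.
We write $n$ for the unit normal on $\partial\cS$ pointing out of $\cF$.

The body has a rigid velocity field $\xi(x)=\ell+\omega\wedge x$, with $\ell,\omega\in\R^3$.
The viscosity plays no role in the efficiency and is set equal to $1$. The velocity $u$ and the pressure $p$ of the fluid satisfy
\begin{equation}
\label{Stokes}
-\Delta u+\nabla p=0,\quad \div u=0\quad\text{in }\cF,\qquad u\to0\quad\text{at infinity}.
\end{equation}
On $\partial\cS$ we impose either the no-slip condition
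\begin{equation}
\label{noslip}
u=\xi ,
\end{equation}
or Navier's condition with a friction coefficient $\alpha\in[0,+\infty)$,
\begin{equation}
\label{Navier}
(u-\xi)\cdot n=0,\qquad (\DD(u)n)\wedge n=-\alpha\,(u-\xi)\wedge n .
\end{equation}
Here $\DD(u)$ is the symmetric part of $\nabla u$. The stress tensor is $\Sigma:=-p\Id+2\DD(u)$. Matrices are always measured in the Hilbert--Schmidt norm.

\subsection{A variational formulation}

Let $\dot H^1$ be the space of the functions, or vector fields, $v\in L^6(\R^3)$ such that $\nabla v\in L^2(\R^3)$.
For a divergence free field $v\in\dot H^1$, Plancherel's theorem gives
\begin{equation}
\label{three}
2\int_{\R^3}|\DD(v)|^2=\int_{\R^3}|\nabla v|^2=\int_{\R^3}|\curl v|^2 .
\end{equation}
For every divergence free affine field $\xi$ we set
\begin{equation}
\label{defR}
\cR(\xi):=\min\Big\{\int_{\R^3}|\nabla v|^2\ :\ v\in\dot H^1,\ \div v=0,\ v=\xi\text{ on }\cS\Big\}.
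\end{equation}
When $\xi$ is rigid, the minimizer is the solution of \eqref{Stokes}--\eqref{noslip}, and by \eqref{three} the number $\cR(\xi)$ is the power dissipated in the fluid.
This is the minimum dissipation principle \cite{HP}.

For rigid $\xi$, the solution of \eqref{Stokes} and \eqref{Navier} is likewise the minimizer in
\begin{equation}
\label{defRa}
\cR_\alpha(\xi):=\min\Big\{2\int_{\cF}|\DD(v)|^2+2\alpha\int_{\partial\cS}|v-\xi|^2\Big\},
\end{equation}
where $v$ ranges over the divergence free fields of $L^6(\cF)$ such that $\nabla v\in L^2(\cF)$ and $(v-\xi)\cdot n=0$ on $\partial\cS$.

Both $\cR$ and $\cR_\alpha$ are nonnegative quadratic forms, and we use the same letters for the associated symmetric bilinear forms.
By Green's formula (see \cite[Lemma 1]{PS} for the version adapted to \eqref{Navier}), for any rigid field $\xi'$ the integral $\int_{\partial\cS}\Sigma n\cdot\xi'$ is equal to $\cR(\xi,\xi')$, respectively to $\cR_\alpha(\xi,\xi')$.
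On the six-dimensional space of rigid fields these forms are therefore the usual resistance matrices.

\subsection{The efficiency}

An \emph{axis} is a line through a point $x_*$ with a unit direction $e$. It is arbitrary and need not meet the body. We associate with it the fields
\begin{equation*}
\xi_T(x):=e,\qquad \xi_R(x):=e\wedge(x-x_*),
\end{equation*}
and the coefficients
\begin{equation*}
A:=\cR(\xi_T),\qquad B:=\cR(\xi_T,\xi_R),\qquad D:=\cR(\xi_R).
\end{equation*}
To advance at speed $U$ while turning at the rate $\Omega$, the body must be subjected to the axial force and the axial torque
\begin{equation*}
F=AU+B\Omega,\qquad N=BU+D\Omega .
\end{equation*}
The motor supplies the power $N\Omega$, and the power delivered to the load is $-FU$.

\begin{Definition}
The efficiency of the body about the axis is
\begin{equation*}
\cE:=\sup\Big\{\frac{-FU}{N\Omega}\ :\ (U,\Omega)\in\R^2,\ N\Omega>0\Big\}.
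\end{equation*}
We define $A_\alpha$, $B_\alpha$, $D_\alpha$ and, if $D_\alpha>0$, the efficiency $\cE_\alpha$ in the same way, with $\cR_\alpha$ instead of $\cR$.
\end{Definition}

The following formula is classical. For weak coupling it reduces to Purcell's expression $B^2/4AD$.

\begin{Lemma}
\label{lem:eff}
Let $A,D>0$ and $\kappa:=B^2/AD<1$. Then
\begin{equation*}
\cE=\frac{1-\sqrt{1-\kappa}}{1+\sqrt{1-\kappa}} .
\end{equation*}
\end{Lemma}

\begin{proof}
The case $B=0$ is clear. Otherwise we write $U=-tB\Omega/A$, so that
\begin{equation*}
-FU=D\Omega^2\,\kappa t(1-t),\qquad N\Omega=D\Omega^2(1-\kappa t).
\end{equation*}
Let $s:=\sqrt{1-\kappa}$. Then
\begin{equation*}
\frac{1-s}{1+s}\,(1-\kappa t)-\kappa t(1-t)=\kappa\Big(t-\frac1{1+s}\Big)^2 ,
\end{equation*}
and $1-\kappa t=s>0$ at $t=1/(1+s)$.
\end{proof}

\section{The electrostatic problem}
\label{sec:electro}

\subsection{Harmonic potentials}

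Let $f$ be a real affine function. We denote by $h_f$ the element of $\dot H^1$ which is equal to $f$ on $\cS$ and harmonic in $\cF$.
It depends linearly on $f$, it is smooth in $\overline{\cF}$, and
\begin{equation}
\label{decay}
|\nabla^k h_f(x)|=O(|x|^{-1-k})\quad\text{as }|x|\to\infty,\qquad k\geq 0 .
\end{equation}
We set
\begin{equation*}
q(f):=\int_{\R^3}|\nabla h_f|^2=\min\Big\{\int_{\R^3}|\nabla h|^2\ :\ h\in\dot H^1,\ h=f\text{ on }\cS\Big\},
\end{equation*}
and $q(f,g):=\int_{\R^3}\nabla h_f\cdot\nabla h_g$.
Thus $q(1)$ is the capacity of $\cS$, normalized so that it is $4\pi$ for the unit ball.
There is a unique point $c$, the center of charge, such that $q(1,a\cdot(x-c))=0$ for all $a\in\R^3$.
The quadratic form $a\mapsto q(a\cdot(x-c))$ is the polarizability tensor of the conductor $\cS$.

For an affine vector field $\xi=(\xi_1,\xi_2,\xi_3)$ we define
\begin{equation*}
\cH(\xi):=q(\xi_1)+q(\xi_2)+q(\xi_3).
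\end{equation*}
This is the minimum in \eqref{defR} when the constraint $\div v=0$ is dropped. In particular it does not depend on the choice of the orthonormal frame, and
\begin{equation}
\label{lower}
\cH(\xi)\leq\cR(\xi).
\end{equation}
Moreover the electrostatic problem does not couple a rotation with the translation along its axis:
\begin{equation}
\label{orth}
\cH(\xi_T,\xi_R)=0 .
\end{equation}
Indeed, in a frame where $e=e_3$, the field $\xi_T$ has only a third component, and the third component of $\xi_R$ is zero.

We shall mostly work with the functions
\begin{equation*}
\tilde f:=f-h_f .
\end{equation*}
They are locally Lipschitz in $\R^3$, vanish on $\cS$ and are harmonic in $\cF$. The gradient of $\tilde f$ is bounded and tends to the constant vector $\nabla f$ at infinity.
We write $V:=1-h_1$. By the maximum principle, $0<V<1$ in $\cF$.

\subsection{A gradient bound at the zeros}

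The gradient of $\tilde f$ has no bound independent of $\cS$, because it is large near sharp edges and tips.
We show that it does have such a bound at the points of $\cF$ where $\tilde f$ vanishes.
We need the following result, for which we refer to \cite{ACF} and to \cite[Chapter 12]{CS}.

\begin{Theorem}[Alt--Caffarelli--Friedman]
\label{thm:ACF}
Let $u_+$ and $u_-$ be continuous, nonnegative, subharmonic functions in $\R^3$ such that $u_+u_-=0$ and $u_\pm(x_0)=0$. Set
\begin{equation*}
I_\pm(r):=\frac1{r^2}\int_{|x-x_0|<r}\frac{|\nabla u_\pm(x)|^2}{|x-x_0|}\,dx .
\end{equation*}
Then $r\mapsto I_+(r)I_-(r)$ is nondecreasing on $(0,+\infty)$.
\end{Theorem}

\begin{Proposition}
\label{prop:grad}
Let $f$ be affine and let $x_0\in\cF$ be such that $\tilde f(x_0)=0$. Then
\begin{equation*}
|\nabla\tilde f(x_0)|\leq|\nabla f| .
\end{equation*}
\end{Proposition}

\begin{proof}
We may assume that $k:=|\nabla\tilde f(x_0)|>0$.
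Let $u_\pm$ be the positive and negative parts of $\tilde f$.
Each of them is continuous, nonnegative, and harmonic in the open set where it is positive, since this set is contained in $\cF$.
Hence both are subharmonic in the whole of $\R^3$, and Theorem \ref{thm:ACF} applies.

Note that $\int_{|x|<r}|x|^{-1}dx=2\pi r^2$.
Near $x_0$ the function $\tilde f$ is smooth and its zero set is a smooth surface. Therefore
\begin{equation*}
I_\pm(r)\to\pi k^2\quad\text{as }r\to0 .
\end{equation*}
On the other hand $|\nabla u_+|^2+|\nabla u_-|^2=|\nabla\tilde f|^2$ almost everywhere, and this bounded function tends to $|\nabla f|^2$ at infinity. Therefore
\begin{equation*}
I_+(r)+I_-(r)\to2\pi|\nabla f|^2\quad\text{as }r\to\infty .
\end{equation*}
Since $I_+I_-\leq\frac14(I_++I_-)^2$, the monotonicity gives $\pi^2k^4\leq\pi^2|\nabla f|^4$.
\end{proof}

Bounding a gradient on the interface between two phases is the original use of Theorem \ref{thm:ACF} in \cite{ACF}.
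The point here is that the obstacle, whatever its shape, can be put inside the zero set.

\subsection{Divergence free test fields}

For two functions $f$ and $g$ we consider the Wronskian
\begin{equation*}
W(f,g):=f\nabla g-g\nabla f .
\end{equation*}
If $f$ and $g$ are affine, then $W(f,g)$ is a rigid field. In particular
\begin{equation}
\label{rigid}
W(1,x_3)=e_3,\qquad W(x_1,x_2)=e_3\wedge x .
\end{equation}
Replacing $f$ and $g$ by $\tilde f$ and $\tilde g$ produces an incompressible flow which sticks to the body.

\begin{Proposition}
\label{prop:test}
For all affine functions $f$ and $g$,
\begin{equation}
\label{upper}
\cR\big(W(f,g)\big)\leq4\int_{\R^3}\big|\nabla f\wedge\nabla g-\nabla\tilde f\wedge\nabla\tilde g\big|^2 .
\end{equation}
\end{Proposition}

\begin{proof}
The field $W(\tilde f,\tilde g)$ is smooth in $\overline{\cF}$ and vanishes on $\partial\cS$, because $\tilde f$ and $\tilde g$ do.
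Extended by $0$ on $\cS$, it is locally Lipschitz in $\R^3$, so that its distributional derivatives are its pointwise ones. In $\cF$ we have
\begin{equation*}
\div W(\tilde f,\tilde g)=\tilde f\Delta\tilde g-\tilde g\Delta\tilde f=0,\qquad
\curl W(\tilde f,\tilde g)=2\nabla\tilde f\wedge\nabla\tilde g .
\end{equation*}
The same identities hold trivially in the interior of $\cS$, and they hold in $\R^3$ for $W(f,g)$. Hence
\begin{equation*}
v:=W(f,g)-W(\tilde f,\tilde g)
\end{equation*}
is divergence free in $\R^3$ and equal to $W(f,g)$ on $\cS$. In $\cF$,
\begin{equation*}
v=W(f,h_g)+W(h_f,g)-W(h_f,h_g),
\end{equation*}
so that \eqref{decay} gives $v=O(|x|^{-1})$ and $\nabla v=O(|x|^{-2})$. Thus $v\in\dot H^1$ is admissible in \eqref{defR}, and \eqref{upper} follows from \eqref{three}.
\end{proof}

For a flat plate lying in the plane $\{x_3=0\}$ one has $h_{x_3}=0$. The field $W(V,x_3)=Ve_3-x_3\nabla V$ is then the classical exact solution for the flow normal to the plate.
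Proposition \ref{prop:test} may be seen as a way of extending this formula to any body and any rigid motion.

\section{Universal bounds}
\label{sec:main}

Two more quantities appear in our main result. For a symmetric traceless matrix $E$, let
\begin{equation*}
s(E):=\min\{\cR(Ex-\xi)\ :\ \xi\text{ rigid}\}.
\end{equation*}
This quadratic form is the extra dissipation caused by the freely suspended body in the strain flow $Ex$.
The \emph{intrinsic viscosity} of randomly oriented copies of $\cS$ and their \emph{intrinsic conductivity} are
\begin{equation*}
[\eta]:=\frac1{10\,|\cS|}\sum_{k=1}^5s(E_k),\qquad
[\sigma]:=\frac1{3\,|\cS|}\sum_{i=1}^3q(x_i-c_i),
\end{equation*}
where $|\cS|$ is the volume and $(E_k)$ is any orthonormal basis of the symmetric traceless matrices.
For a ball these are Einstein's value $5/2$ and Maxwell's value $3$.

\begin{Theorem}
\label{thm:main}
\begin{enumerate}
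\item For every body and every rigid field $\xi$,
\begin{equation}
\label{equiv}
\cH(\xi)\leq\cR(\xi)\leq12\,\cH(\xi).
\end{equation}
The constant $12$ can be replaced by $4$ if $\xi$ is a translation, and by $8$ if $\xi$ is a rotation about any axis.
\item For every body and every axis, under the no-slip condition,
\begin{equation}
\label{bound}
B^2\leq\frac{21}{32}\,AD\qquad\text{and}\qquad\cE\leq\frac{8-\sqrt{22}}{8+\sqrt{22}}<0.261 .
\end{equation}
\item For every body,
\begin{equation}
\label{visc}
\tfrac15\,[\sigma]\leq[\eta]\leq72\,[\sigma].
\end{equation}
\item For every $\alpha\in[0,+\infty)$ and every $\delta>0$ there are a body, diffeomorphic to a ball, and an axis such that, under Navier's condition, $\cE_\alpha>1-\delta$.
\end{enumerate}
\end{Theorem}

Let us comment on this statement.

The lower bounds in \eqref{equiv} and \eqref{visc} are elementary and belong to the circle of ideas of \cite{Weinberger,NWA,BWGH}. The content of the first and third parts is in the upper bounds.
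They show that the approximations of \cite{HD,DG} cannot fail by more than an absolute factor, for any shape.
Smoothness of the boundary is used only qualitatively, and no constant depends on curvature, topology or the width of the passages.

\medskip

The second part shows that not every positive definite matrix is a resistance matrix.
The direction of the translation need not be that of the rotation, provided that the latter is taken about the center of charge.
Indeed $\cH(\ell,\omega\wedge(x-c))=0$ for all $\ell,\omega\in\R^3$, and the proof below gives
\begin{equation*}
\cR\big(\ell,\omega\wedge(x-c)\big)^2\leq\frac{21}{32}\,\cR(\ell)\,\cR\big(\omega\wedge(x-c)\big).
\end{equation*}

\medskip

We do not claim that the constants are optimal.
For a thin disk moving broadside one has $\cR=2\cH$, so that the upper constant in \eqref{equiv} cannot be less than $2$.
If it were equal to $2$, one would get $B^2\leq AD/9$ and $\cE\leq(3-2\sqrt2)^2\approx0.029$.
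This is exactly the value which resistive force theory predicts for an infinitely slender helix with a pitch angle of $45$ degrees.
We expect this to be the optimal bound, but we have not proved it.

\medskip

In the last part, when $\alpha>0$, the bodies are small compared with the slip length $1/\alpha$. There is thus no conflict with the convergence of $\cR_\alpha$ to $\cR$, for a fixed body, as $\alpha\to+\infty$.

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

\subsection{Proof of the first part}

The lower bound is \eqref{lower}. For the upper bounds we fix an axis, and we choose direct orthonormal coordinates in which $x_*=0$ and $e=e_3$.
The idea is that $\nabla\tilde f\wedge\nabla\tilde g$ does not change under a linear change of the pair $(f,g)$ with determinant $1$.
At each point we use this freedom to make one of the two functions vanish.

\medskip

\textbf{Translations.}
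By \eqref{rigid} and Proposition \ref{prop:test}, with $Z:=x_3-h_{x_3}$,
\begin{equation*}
\cR(\xi_T)\leq4\int_{\cF}|\nabla V\wedge\nabla Z|^2 .
\end{equation*}
Fix $x_0\in\cF$ and let $t:=Z(x_0)/V(x_0)$. The affine function $f:=x_3-t$ satisfies $|\nabla f|=1$, and $\tilde f=Z-tV$ vanishes at $x_0$. By Proposition \ref{prop:grad}, at the point $x_0$,
\begin{equation*}
|\nabla V\wedge\nabla Z|=|\nabla V\wedge\nabla\tilde f|\leq|\nabla V| .
\end{equation*}
Since $x_0$ is arbitrary and $\int_{\cF}|\nabla V|^2=q(1)=\cH(\xi_T)$, we obtain
\begin{equation}
\label{transl}
\cR(\xi_T)\leq4\,\cH(\xi_T).
\end{equation}

\medskip

\textbf{Rotations.}
Let $X:=x_1-h_{x_1}$ and $Y:=x_2-h_{x_2}$. By \eqref{rigid} and Proposition \ref{prop:test},
\begin{equation*}
\cR(\xi_R)\leq4\int_{\R^3}|e_3-\nabla X\wedge\nabla Y|^2 .
\end{equation*}
We claim that, at every point outside $\partial\cS$,
\begin{equation}
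\label{pointwise}
|e_3-\nabla X\wedge\nabla Y|^2\leq2\big(|\nabla h_{x_1}|^2+|\nabla h_{x_2}|^2\big).
\end{equation}
In the interior of $\cS$ the left hand side is $1$ and the right hand side is $4$.
Let now $x_0\in\cF$. We choose $\theta\in\R$ such that $X(x_0)\cos\theta+Y(x_0)\sin\theta=0$, and we set
\begin{equation*}
f:=x_1\cos\theta+x_2\sin\theta,\qquad g:=-x_1\sin\theta+x_2\cos\theta .
\end{equation*}
Then $\nabla f$ and $\nabla g$ are unit vectors, $\tilde f(x_0)=0$, and
\begin{gather*}
\nabla f\wedge\nabla g=e_3,\qquad\nabla\tilde f\wedge\nabla\tilde g=\nabla X\wedge\nabla Y,\\
|\nabla h_f|^2+|\nabla h_g|^2=|\nabla h_{x_1}|^2+|\nabla h_{x_2}|^2 .
\end{gather*}
Consequently
\begin{equation*}
e_3-\nabla X\wedge\nabla Y=\nabla h_f\wedge\nabla g+\nabla\tilde f\wedge\nabla h_g .
\end{equation*}
By Proposition \ref{prop:grad} we have $|\nabla\tilde f(x_0)|\leq1$. The right hand side is therefore bounded at $x_0$ by $|\nabla h_f|+|\nabla h_g|$, and \eqref{pointwise} follows.
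Since $\xi_R=(-x_2,x_1,0)$, integrating \eqref{pointwise} gives
\begin{equation}
\label{rot}
\cR(\xi_R)\leq8\big(q(x_1)+q(x_2)\big)=8\,\cH(\xi_R).
\end{equation}

\medskip

\textbf{General rigid fields.}
Every rigid field is a screw motion: it can be written $\xi=U\xi_T+\Omega\xi_R$ for some axis and some $U,\Omega\in\R$.
Using successively the triangle inequality, \eqref{transl} and \eqref{rot}, the Cauchy--Schwarz inequality and \eqref{orth}, we get
\begin{align*}
\cR(\xi)&\leq\Big(2|U|\,\cH(\xi_T)^{1/2}+\sqrt8\,|\Omega|\,\cH(\xi_R)^{1/2}\Big)^2\\
&\leq12\big(U^2\cH(\xi_T)+\Omega^2\cH(\xi_R)\big)=12\,\cH(\xi).
\end{align*}

\subsection{Proof of the second part}

By \eqref{lower} the quadratic form $\cR-\cH$ is nonnegative, and by \eqref{orth} we have $B=(\cR-\cH)(\xi_T,\xi_R)$.
The Cauchy--Schwarz inequality for this form, together with \eqref{transl} and \eqref{rot}, gives
\begin{equation*}
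B^2\leq\big(A-\cH(\xi_T)\big)\big(D-\cH(\xi_R)\big)\leq\frac34A\cdot\frac78D=\frac{21}{32}\,AD .
\end{equation*}
The expression in Lemma \ref{lem:eff} is increasing in $\kappa$, and $\sqrt{1-21/32}=\sqrt{22}/8$. This proves \eqref{bound}.

\subsection{Proof of the third part}

We put the origin at the center of charge. In any orthonormal frame we write $q_i:=q(x_i)$, so that $q_1+q_2+q_3=3|\cS|\,[\sigma]$.

\medskip

\textbf{Lower bound.}
We choose a frame in which the polarizability tensor is diagonal. Then $1,x_1,x_2,x_3$ are orthogonal for $q$.
The gradient of a rigid field has a zero diagonal, so that \eqref{lower} gives
\begin{equation*}
s(E)\geq\sum_{i=1}^3E_{ii}^2\,q_i .
\end{equation*}
The orthogonal projection of $e_i\otimes e_i$ on the traceless matrices has squared norm $2/3$. Hence $\sum_k(E_k)_{ii}^2=2/3$ for each $i$, and
\begin{equation*}
10\,|\cS|\,[\eta]\geq\frac23(q_1+q_2+q_3)=2\,|\cS|\,[\sigma].
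\end{equation*}

\medskip

\textbf{Upper bound.}
We use the fact that a linear change of variables turns a rotation into a field with a nonzero strain.
Take any direct orthonormal frame, and let
\begin{equation*}
\lambda:=\sqrt3,\qquad L:=\operatorname{diag}(\lambda^{-1/2},\lambda^{1/2},1),\qquad\cS':=L^{-1}\cS .
\end{equation*}
We denote with a prime the quantities associated with the body $\cS'$.
Note that $\det L=1$, and that $L$ and $L^{-1}$ have operator norm $\lambda^{1/2}$.

The functions $y\mapsto\lambda^{1/2}h_{x_1}(Ly)$ and $y\mapsto\lambda^{-1/2}h_{x_2}(Ly)$ are equal to $y_1$ and $y_2$ on $\cS'$. Thus $q'(y_1)\leq\lambda^2q_1$ and $q'(y_2)\leq q_2$.
If $v'$ is the minimizer for $\cR'(e_3\wedge y)$, then $v(x):=Lv'(L^{-1}x)$ is divergence free, satisfies $|\nabla v(x)|\leq\lambda|\nabla v'(L^{-1}x)|$, and coincides on $\cS$ with
\begin{equation*}
w(x):=(-\lambda^{-1}x_2,\ \lambda x_1,\ 0).
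\end{equation*}
Applying \eqref{rot} to $\cS'$ we find
\begin{equation*}
\cR(w)\leq8\lambda^2(\lambda^2q_1+q_2)=24\,(3q_1+q_2).
\end{equation*}
Now $w$ differs by a rigid field from $\sqrt{2/3}\,Ex$, where $E:=(e_1\otimes e_2+e_2\otimes e_1)/\sqrt2$ has norm $1$. Therefore
\begin{equation}
\label{frame}
s(E)\leq36\,(3q_1+q_2).
\end{equation}
We average \eqref{frame} over all the frames, with respect to the Haar measure of $SO(3)$.
The action of $SO(3)$ on the symmetric traceless matrices is irreducible, so that the mean of $s(E)$ is $\frac15\sum_ks(E_k)=2|\cS|\,[\eta]$.
The mean of each $q_i$ is $|\cS|\,[\sigma]$. This gives $2[\eta]\leq144\,[\sigma]$.

\subsection{Proof of the last part}

The axis is now the $x_3$-axis, and we set $\zeta:=\xi_T+\xi_R$.
We shall use a thin twisted blade which slides along itself under the screw motion $\zeta$.

\medskip

\textbf{A reduction.}
Assume that $D_\alpha>0$. Then $\cR_\alpha$ is positive definite on the span of $\xi_T$ and $\xi_R$.
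Indeed, if $\cR_\alpha(U\xi_T+\Omega\xi_R)=0$, the minimizer in \eqref{defRa} is rigid and belongs to $L^6(\cF)$, hence is zero.
The field $U\xi_T+\Omega\xi_R$ is then tangent to $\partial\cS$. At a point where $x_3$ is maximal this gives $U=0$, and then $\Omega=0$.

Let $\kappa_\alpha:=B_\alpha^2/A_\alpha D_\alpha$. Computing the determinant in the basis $(\xi_T,\zeta)$, we get $A_\alpha D_\alpha-B_\alpha^2\leq A_\alpha\cR_\alpha(\zeta)$, that is,
\begin{equation}
\label{reduce}
1-\kappa_\alpha\leq\frac{\cR_\alpha(\zeta)}{D_\alpha}.
\end{equation}
Moreover, a change of scale in \eqref{defRa} shows that, for $\mu>0$, the coefficients $A_\alpha,B_\alpha,D_\alpha$ of the body $\mu\cS$ are the coefficients $A_{\mu\alpha},B_{\mu\alpha},D_{\mu\alpha}$ of $\cS$ multiplied by $\mu,\mu^2,\mu^3$. Hence
\begin{equation}
\label{scale}
\kappa_\alpha(\mu\cS)=\kappa_{\mu\alpha}(\cS).
\end{equation}

\medskip

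\textbf{The blade.}
For $y\in\R^3$ let
\begin{equation*}
r:=(y_1^2+y_3^2)^{1/2},\qquad d:=\big((1-r)^2+y_2^2\big)^{1/2}.
\end{equation*}
Thus $d$ is the distance to the circle $\{r=1,\ y_2=0\}$.
For $0<\eps\leq1/16$, let $K_\eps$ be a smooth convex body obtained from the coin $\{r\leq1,\ -\eps\leq y_2\leq0\}$ by rounding its edges, in such a way that only points with $d\leq2\eps$ are removed.
We twist it by the map
\begin{equation*}
\Theta(y):=(y_1\cos y_3-y_2\sin y_3,\ y_1\sin y_3+y_2\cos y_3,\ y_3),
\end{equation*}
and we set $\cS_\eps:=\Theta(K_\eps)$.
The map $\Theta$ is a volume preserving diffeomorphism of $\R^3$, and its differential $\Theta'$ satisfies
\begin{equation}
\label{push}
\Theta'(y)e_3=\zeta(\Theta(y)),\qquad\Theta'(y)(e_3\wedge y)=\xi_R(\Theta(y)).
\end{equation}
From now on the positive constants $C$, $C_k$ and $c_0$ do not depend on $\eps$.

\medskip

\textbf{Rotating the blade has a fixed cost.}
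All the $\cS_\eps$ are contained in the Lipschitz set
\begin{equation*}
\cS_*:=\Theta(\{r\leq1,\ -1\leq y_2\leq0\}),
\end{equation*}
and their boundaries share with $\partial\cS_*$ the surface $\Gamma:=\Theta(\{r\leq1/2,\ y_2=0\})$.
Let $v$ be admissible in \eqref{defRa} for $\cS_\eps$. Then
\begin{equation}
\label{Korn}
\int_\Gamma|v|^2\leq C\int_{\R^3\setminus\cS_*}|\DD(v)|^2 .
\end{equation}
To see this, we apply Korn's inequality in $B_*\setminus\cS_*$, where $B_*$ is a fixed ball containing $\cS_*$ in its interior. It provides a rigid field $\xi$ such that the $H^1$ norm of $v-\xi$ on this set is controlled by $\|\DD(v)\|_{L^2(\R^3\setminus\cS_*)}$.
Extending $v-\xi$ to $\cS_*$ and adding $\xi$ back, we obtain an extension $\bar v\in\dot H^1$ of $v|_{\R^3\setminus\cS_*}$ with $\|\DD(\bar v)\|_{L^2(\R^3)}\leq C\|\DD(v)\|_{L^2(\R^3\setminus\cS_*)}$.
In the whole space $\|\nabla\bar v\|^2_{L^2}\leq2\|\DD(\bar v)\|^2_{L^2}$, and \eqref{Korn} follows from the Sobolev and trace inequalities.

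By \eqref{push}, and since $(e_3\wedge y)\cdot e_2=y_1$, the function $\xi_R\cdot n$ does not vanish identically on $\Gamma$.
We apply \eqref{Korn} to the minimizer for $\xi_R$, which satisfies $v\cdot n=\xi_R\cdot n$ on $\Gamma$. We obtain
\begin{equation}
\label{Dlower}
D_\beta(\cS_\eps)\geq c_0>0\qquad\text{for all }\beta\geq0 .
\end{equation}

\medskip

\textbf{The screw motion has a small cost.}
We first construct a stream function which is equal to $y_2$ on $\partial K_\eps$.

Let $g:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1/4]$ and to $1$ on $[1/2,+\infty)$. The function $\chi:=g(\log d/\log\eps)$ is equal to $1$ for $d\leq\eps^{1/2}$ and to $0$ for $d\geq\eps^{1/4}$, and
\begin{equation*}
|\nabla^k\chi|\leq\frac{C_k}{d^k\,|\log\eps|}\qquad\text{for }k\geq1 .
\end{equation*}
Let $\psi:=0$ for $y_2\geq0$, and
\begin{equation*}
\psi:=\big(1-g(|y_2|)\big)\,g\Big(\frac{1-r}{d}\Big)\qquad\text{for }y_2<0 .
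\end{equation*}
This function does not depend on $\eps$, has bounded support and vanishes for $r\geq1$. Its second factor is equal to $1$ near the line $\{r=0\}$ when $|y_2|\leq1/2$.
Hence $\psi$ is smooth outside the disk $\{r\leq1,\ y_2=0\}$, and there $|\nabla^k\psi|\leq C_kd^{-k}$.
Moreover $\psi=1$ at the points of the lower face of $K_\eps$ where $d\geq\eps^{1/2}$, because at these points $(1-r)/d\geq\sqrt{1-\eps}\geq1/2$.

We define, on $G_\eps:=\R^3\setminus K_\eps$,
\begin{equation*}
\varphi:=\chi\,y_2-\eps\,(1-\chi)\,\psi .
\end{equation*}
This function is smooth up to the boundary and is supported in a fixed ball.
It is equal to $y_2$ on $\partial K_\eps$. Indeed $\chi=1$ where $d\leq\eps^{1/2}$, and the rest of the boundary lies either on the upper face, where $y_2=\psi=0$, or on the lower face, where $y_2=-\eps$ and $\psi=1$.

Since $|y_2|\leq d$, the gradient of $\chi y_2$ is bounded and supported in $\{d\leq\eps^{1/4}\}$. Its second derivatives are supported in $\{\eps^{1/2}\leq d\leq\eps^{1/4}\}$ and bounded by $C/(d|\log\eps|)$.
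The first and second derivatives of $\eps(1-\chi)\psi$ are supported in $\{\eps^{1/2}\leq d\leq2\}$ and bounded by $C\eps d^{-2}$.
Integrating in polar coordinates around the circle, we find
\begin{equation}
\label{small}
\int_{G_\eps}\big(|\nabla\varphi|^2+|\nabla^2\varphi|^2\big)\leq C\Big(\eps^{1/2}+\frac1{|\log\eps|}+\eps\Big)\leq\frac{C}{|\log\eps|}.
\end{equation}

The field $v:=e_1\wedge\nabla\varphi$ is divergence free, and $v-e_3=e_1\wedge\nabla(\varphi-y_2)$ is tangent to $\partial K_\eps$. We transport it by setting
\begin{equation*}
u_\eps(\Theta(y)):=\Theta'(y)\,v(y).
\end{equation*}
Since $\Theta$ preserves volume, $u_\eps$ is divergence free. By \eqref{push}, $u_\eps-\zeta$ is tangent to $\partial\cS_\eps$.
Since $\Theta$ is a fixed smooth diffeomorphism and $v$ is supported in a fixed ball, \eqref{small} gives $\|\nabla u_\eps\|^2_{L^2}\leq C/|\log\eps|$.
Using $u_\eps$ in \eqref{defRa} we conclude that, for the body $\cS_\eps$ and for all $\beta\geq0$,
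\begin{equation}
\label{Rsmall}
\cR_\beta(\zeta)\leq\frac{C}{|\log\eps|}+\beta M_\eps,\qquad
M_\eps:=2\int_{\partial\cS_\eps}|u_\eps-\zeta|^2<+\infty .
\end{equation}

\medskip

\textbf{Conclusion.}
Combining \eqref{reduce}, \eqref{scale}, \eqref{Dlower} and \eqref{Rsmall}, we obtain
\begin{equation*}
1-\kappa_\alpha(\mu\cS_\eps)\leq\frac1{c_0}\Big(\frac{C}{|\log\eps|}+\mu\alpha M_\eps\Big).
\end{equation*}
The right hand side can be made arbitrarily small by choosing first $\eps$ and then $\mu$ small enough.
By Lemma \ref{lem:eff}, the efficiency $\cE_\alpha$ of $\mu\cS_\eps$ is then larger than $1-\delta$. \qed

\end{document}
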